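\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak C}
\newcommand{\Ob}{\mathcal O}
\newcommand{\SC}{\mathrm{SC}}

\title[Weak observability in a prescribed time]{A Hautus Test for Weak Observability in a Prescribed Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the initial state of an evolution system with a skew-adjoint generator. Ammari and Triki characterized weak observability by a spectral coercivity condition, with an observation time that depends on the frequency of the unknown state. We introduce a spectral coercivity of order $N$ and show that it characterizes weak observability in a time independent of the state. The equivalence preserves the minimal time exactly, and the stability weight up to constants. An order logarithmic in the weight is always sufficient and is in general necessary. For each order, the time given by the test is optimal. As consequences we obtain a resolvent formula for the minimal time of exact observability, and an observation time that is logarithmic in the constant of the wave packet condition.
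\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Let $X$ and $Y$ be complex Hilbert spaces, let $A$ be a self-adjoint operator in $X$, and let $C\in\mathcal L(D(A),Y)$, where $D(A)$ carries the graph norm. We require neither positivity of $A$ nor compactness of its resolvent. We consider the observation system
\begin{equation}\label{system}
\dot z(t)=iAz(t),\qquad z(0)=z_0,\qquad y(t)=Cz(t).
\end{equation}
The associated inverse problem asks for $z_0$ when $y$ is measured on $(0,T)$. Its stability is governed by lower bounds on
\[
\Ob_T(z_0)=\int_0^T\|Ce^{itA}z_0\|^2\,dt .
\]
Throughout, $C$ is admissible: for every $T>0$ there is $C_T>0$ such that
\begin{equation}\label{adm}
\Ob_T(z_0)\le C_T\|z_0\|^2,\qquad z_0\in D(A).
\end{equation}
Since the group is unitary, the same bound holds on any interval of length at most $T$. The frequency of $z\in D(A)\setminus\{0\}$ is
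\[
\lambda(z)=\langle |A|z,z\rangle\,\|z\|^{-2}.
\]
It is constant along trajectories. We write $\cc$ for the class of continuous non-increasing functions from $[0,\infty)$ to $(0,\infty)$.

\begin{definition}\label{defweak}
The system \eqref{system} is weakly observable in time $T$ with weight $\psi\in\cc$ if
\begin{equation}\label{weak}
\psi(\lambda(z_0))\|z_0\|^2\le \Ob_T(z_0),\qquad z_0\in D(A)\setminus\{0\}.
\end{equation}
It is exactly observable in time $T$ if $\psi$ can be chosen constant.
\end{definition}

Frequency domain tests for exact observability are well established. By the works of Burq and Zworski \cite{BZ} and Miller \cite{Mi05}, exact observability in some time is equivalent to an inequality
\begin{equation}\label{miller}
\|z\|^2\le h^2\|(A-\tau)z\|^2+K\|Cz\|^2,\qquad \tau\in\R,\ z\in D(A),
\end{equation}
and \eqref{miller} gives observability in every time $T>\pi h$. This threshold can be far from the minimal time, already in dimension two. An equivalent condition on wave packets is due to Ramdani, Takahashi, Tenenbaum and Tucsnak \cite{RTTT}. Versions of \eqref{miller} with coefficients depending on $\tau$ are studied in \cite{Mi12,CPSST,GK}.

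For weak observability, Ammari and Triki \cite{AT} considered a positive $A$ with compact resolvent. They called $C$ spectrally coercive if, for some $\varepsilon,\psi\in\cc$,
\begin{equation}\label{ATc}
\|(A-\lambda(z))z\|^2<\varepsilon(\lambda(z))\|z\|^2
\quad\Longrightarrow\quad
\|Cz\|^2\ge\psi(\lambda(z))\|z\|^2 .
\end{equation}
Their main theorem states that \eqref{ATc} is equivalent to an inequality of the form \eqref{weak} in which $T$ depends on $z_0$. In the arXiv version, to which we refer, $T$ is of order $1/\varepsilon(\theta_0\lambda(z_0))$ at high frequency, with $\theta_0$ a constant. The recent extensions to wave equations \cite{CT} and to energy decay \cite{AT26} also use a time depending on the frequency.

These results do not characterize \eqref{weak} with $T$ fixed. If \eqref{weak} holds and $\psi$ tends to $0$, the argument of \cite{AT} gives \eqref{ATc} with $\varepsilon$ comparable to $\psi$, and going back to the time domain produces an unbounded time. Similarly, the non-uniform observability inequality
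\begin{equation}\label{sob}
\|(1+|A|)^{-s/2}z_0\|^2\le K\,\Ob_T(z_0),\qquad z_0\in D(A),
\end{equation}
is used in \cite{CPSST} as a sufficient condition for resolvent bounds.

Our aim is a test on quasimodes of $A$ that is necessary and sufficient for \eqref{weak}, or for \eqref{sob}, and that retains both the time and the weight. To this end we observe the vectors $C(A-\tau)^jz$, $0\le j<N$, as in the Kalman rank condition. We show that this enlargement is needed, and that $N$ cannot in general stay bounded.

The quadratic form in our test is built from powers of the Cayley transform, which have appeared in this subject before. Partington and Pott \cite{PP}, extending work of Grabowski and Callier \cite{GC}, characterize admissibility and exact observability through an infinite sequence of rational functions of the generator. The same powers describe the midpoint scheme, whose uniform observability for filtered data is deduced from exact observability in \cite{EZZ}, and with the sharp time in \cite{EZ}. Our test has finitely many terms and is imposed on quasimodes only. Moreover, the time it gives does not depend on the coercivity constant, which is what allows weights tending to zero.

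The results are stated in Section \ref{sec2} and proved in Section \ref{sec3}. Section \ref{sec4} deduces the test from a condition on wave packets. Section \ref{sec5} treats the Schr\"odinger and wave equations observed on a measurable set. The cut-off function needed for the sharp time is constructed in the Appendix.

\section{Main results}\label{sec2}

For $h>0$ and $\tau\in\R$ let $L_\pm=I\pm ih(A-\tau)$. For an integer $N\ge1$ and $z\in D(A^N)$ we have
\begin{equation}\label{binom}
\|L_+^Nz\|^2=\|L_-^Nz\|^2=\sum_{k=0}^N\binom Nk h^{2k}\|(A-\tau)^kz\|^2,
\end{equation}
and we define
\[
Q_\tau(z)=2h\sum_{j=0}^{N-1}\|CL_+^jL_-^{N-1-j}z\|^2 .
\]
The polynomials $(1+ihx)^j(1-ihx)^{N-1-j}$ form a basis of the polynomials of degree less than $N$. Hence
\begin{equation}\label{equiv}
Q_\tau(z)\asymp\sum_{j=0}^{N-1}\|C(A-\tau)^jz\|^2,
\end{equation}
with constants depending only on $N$ and $h$.

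\begin{definition}\label{defSC}
Let $\delta>0$ and $\Lambda\in(0,\infty]$. The operator $C$ is spectrally coercive of order $N$, with step $h$ and constant $\delta$, up to the frequency $\Lambda$, if for all $\tau\in\R$ and all $z\in D(A^N)\setminus\{0\}$ with $\lambda(z)\le\Lambda$,
\begin{equation}\label{SC}
\|L_+^Nz\|^2<2\|z\|^2\quad\Longrightarrow\quad Q_\tau(z)\ge\delta\|z\|^2 .
\end{equation}
We denote this property by $\SC(N,h,\delta,\Lambda)$.
\end{definition}

For $N=1$ the premise in \eqref{SC} reads $\|(A-\tau)z\|^2<h^{-2}\|z\|^2$, and $Q_\tau(z)=2h\|Cz\|^2$. This is condition \eqref{ATc} with $\varepsilon=h^{-2}$.

The time attached to the test is defined by a scalar eigenvalue problem. For $\ell>0$ let
\begin{equation}\label{rho}
\rho_N(\ell)=\min\Big\{\sum_{k=1}^N\binom Nk\|\chi^{(k)}\|_{L^2}^2:\ \chi\in H_0^N(0,\ell),\ \|\chi\|_{L^2}=1\Big\}>0 .
\end{equation}
Dilating $\chi$ shows that
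\begin{equation}\label{scal}
(\ell/\ell')^{2N}\rho_N(\ell)\le\rho_N(\ell')\le(\ell/\ell')^2\rho_N(\ell),\qquad \ell\le\ell'.
\end{equation}
So there is a unique $\ell_N>0$ with $\rho_N(\ell_N)=1$. We have $\rho_1(\ell)=\pi^2/\ell^2$ and $\ell_1=\pi$. In the Appendix we prove that
\begin{equation}\label{ellN}
N\le\ell_N\le2N+11\sqrt N .
\end{equation}

Our main result is the following.

\begin{theorem}\label{main}
Let $T_0\ge0$ and $\psi\in\cc$. The following assertions are equivalent.
\begin{itemize}
\item[(1)] For every $T>T_0$ there is $c\in(0,1)$ such that, for each $\Lambda\in(0,\infty)$, the property $\SC(N,h,c\,\psi(\Lambda/c),\Lambda)$ holds for some $N$ and $h$ with $\ell_Nh\le T$.
\item[(2)] For every $T>T_0$ there is $c\in(0,1)$ such that
\[
c\,\psi(\lambda(z_0)/c)\,\|z_0\|^2\le\Ob_T(z_0),\qquad z_0\in D(A)\setminus\{0\}.
\]
\end{itemize}
When they hold, one can take $N\le K\log(2+1/\psi(\Lambda/c))$ in (1), with $K$ independent of $\Lambda$. If $\psi(\lambda)=(1+\lambda)^{-s}$ with $s>0$, they are also equivalent to:
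\begin{itemize}
\item[(3)] For every $T>T_0$, inequality \eqref{sob} holds with some $K>0$.
\end{itemize}
\end{theorem}

The theorem makes no assertion at $T=T_0$. It follows from two explicit implications, in which $1/\infty=0$.

\begin{theorem}\label{quant}
Let $\delta>0$ and $\Lambda\in(0,\infty]$.
\begin{itemize}
\item[(i)] $\SC(N,h,\delta,\Lambda)$ implies the resolvent inequality
\begin{equation}\label{res}
2\|z\|^2\le\|L_+^Nz\|^2+\frac1\Lambda\langle|A|z,z\rangle+\frac1\delta Q_\tau(z),
\qquad\tau\in\R,\ z\in D(A^N).
\end{equation}
If \eqref{res} holds and $T>\ell_Nh$, then $\rho:=\rho_N(T/h)<1$ and
\begin{equation}\label{obs}
\Ob_T(z_0)\ge\frac{\delta}{1+\rho}\Big(1-\rho-\frac{\lambda(z_0)}{\Lambda}\Big)\|z_0\|^2,
\qquad z_0\in D(A)\setminus\{0\}.
\end{equation}
\item[(ii)] Suppose that $\Ob_T(z_0)\ge\delta\|z_0\|^2$ whenever $\lambda(z_0)\le\Lambda$, and let $0<\theta<1$. Then $\SC\big(N,\frac{T}{2\theta N},\theta\delta,\Lambda\big)$ holds for every $N\ge1$ such that
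\begin{equation}\label{Nlog}
N\ge\frac1{(1-\theta)^2}\log\frac{16\,C_T}{(1-\theta)^2\delta}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In the setting of \cite{AT}, condition \eqref{ATc} gives $\SC(1,h,2h\psi(\Lambda),\Lambda)$ with $h=\varepsilon(\Lambda)^{-1/2}$. Taking $\Lambda=2\lambda(z_0)$ in \eqref{obs}, we get
\[
\Ob_T(z_0)\ge\frac T{5\pi}\,\psi(2\lambda(z_0))\|z_0\|^2
\qquad\text{for }\ T=\frac{2\pi}{\sqrt{\varepsilon(2\lambda(z_0))}} .
\]
Thus the case $N=1$ yields the inequality of \cite{AT} with the time $1/\varepsilon$ replaced by the time $1/\sqrt\varepsilon$ suggested by \eqref{miller}.

For general $N$, the premise in \eqref{SC} forces $\|(A-\tau)z\|<\|z\|/(h\sqrt N)$. For a power weight and a fixed time, the test at frequency $\Lambda$ therefore involves only quasimodes of width $O(\sqrt{\log\Lambda})$.
\end{remark}

For exact observability we obtain a formula for the minimal time. Its first term is the bound of \cite{Mi05}.

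\begin{corollary}\label{mintime}
Let $T_{\rm ex}\in[0,\infty]$ be the infimum of the times of exact observability. Let $h_N\in[0,\infty]$ be the infimum of the $h>0$ for which there is $K>0$ such that
\begin{equation}\label{resN}
\|z\|^2\le\frac12\big\|(I+ih(A-\tau))^Nz\big\|^2+K\sum_{j=0}^{N-1}\|C(A-\tau)^jz\|^2
\end{equation}
for all $\tau\in\R$ and $z\in D(A^N)$. Then
\[
T_{\rm ex}=\inf_{N\ge1}\ell_Nh_N=\lim_{N\to\infty}2Nh_N .
\]
\end{corollary}

Neither the threshold $\ell_Nh$ nor the logarithmic order can be improved, even in the class of operators considered in \cite{AT}.

\begin{theorem}\label{sharp}
There are admissible systems, with $A$ strictly positive and with compact resolvent, that have the following properties.
\begin{itemize}
\item[(i)] Given $N$, $h$ and $T<\ell_Nh$, there is a system that satisfies $\SC(N,h,\delta,\infty)$ for some $\delta>0$ and is not exactly observable in time $T$.
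\item[(ii)] Given $s>0$, there is a system that is weakly observable in time $1$ with weight $(1+\lambda)^{-s}$ and for which the following holds. For every $T>0$ there is $c>0$ such that $\SC(N,h,\delta,\Lambda)$ and $\ell_Nh\le T$ imply $N\ge c\log\Lambda$, whatever the value of $\delta>0$.
\end{itemize}
\end{theorem}

\section{Proof of the main results}\label{sec3}

We write $D=d/dt$. Both parts of Theorem \ref{quant} rest on the following identity.

\begin{lemma}\label{ident}
Let $f$ be locally of class $H^N$ on an interval, with values in a Hilbert space, and let
\[
W_f(t)=2h\sum_{j=0}^{N-1}\big\|(1+hD)^j(1-hD)^{N-1-j}f(t)\big\|^2 .
\]
Then $W_f$ is locally absolutely continuous and
\[
W_f'=\|(1+hD)^Nf\|^2-\|(1-hD)^Nf\|^2\qquad\text{a.e.}
\]
\end{lemma}

\begin{proof}
Set $f_j=(1+hD)^j(1-hD)^{N-1-j}f$ and $u_j=(1+hD)^j(1-hD)^{N-j}f$. Then $u_{j+1}=f_j+hf_j'$ and $u_j=f_j-hf_j'$. Hence $\|u_{j+1}\|^2-\|u_j\|^2=2h(\|f_j\|^2)'$, and we sum over $0\le j<N$.
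\end{proof}

To pass from the test to the time domain we use the cut-off and Plancherel method of \cite{BZ,Mi05}. Lemma \ref{ident} shows that the $N$ observed terms together cost only a factor $1+\rho$.

\begin{proof}[Proof of Theorem \ref{quant} (i)]
Let $z\neq0$. If $\|L_+^Nz\|^2\ge2\|z\|^2$, then \eqref{res} is clear. Otherwise either $\lambda(z)>\Lambda$ or $Q_\tau(z)\ge\delta\|z\|^2$. In both cases \eqref{res} follows, because $\|L_+^Nz\|\ge\|z\|$.

Now assume \eqref{res} and $T>\ell_Nh$. Then $\rho<1$ by \eqref{scal}. Rescaling a minimizer in \eqref{rho} and extending it by zero, we get $\chi\in H^N(\R)$, supported in $[0,T]$, with
\[
\|\chi\|_{L^2}=1,\qquad\|(1\pm hD)^N\chi\|_{L^2}^2=1+\rho .
\]
Lemma \ref{ident} gives
\begin{equation}\label{Wchi}
W_\chi(t)\le\int_{-\infty}^t|(1+hD)^N\chi|^2\le1+\rho,\qquad t\in\R .
\end{equation}

Let $z_0\in D(A)$ with $\|z_0\|=1$, and let $y(t)=Ce^{itA}z_0$. For $g\in L^2(\R)$ with compact support put
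\begin{equation}\label{xg}
x_g(\tau)=\frac1{\sqrt{2\pi}}\int_\R g(t)e^{it(A-\tau)}z_0\,dt=\widehat g(\tau-A)z_0,
\end{equation}
where $\widehat g$ is the unitary Fourier transform. Then $Cx_g$ is the Fourier transform of $gy$. If $g\in H^1(\R)$, then $L_\pm x_g(\tau)=x_{(1\mp hD)g}(\tau)$. In particular $x_\chi(\tau)\in D(A^N)$, and Plancherel's theorem yields
\begin{gather*}
\int_\R\|x_\chi\|^2d\tau=1,\qquad
\int_\R\|L_+^Nx_\chi\|^2d\tau=1+\rho,\qquad
\int_\R\langle|A|x_\chi,x_\chi\rangle\,d\tau=\lambda(z_0),\\
\int_\R Q_\tau(x_\chi(\tau))\,d\tau=\int_0^TW_\chi(t)\|y(t)\|^2dt\le(1+\rho)\,\Ob_T(z_0).
\end{gather*}
We apply \eqref{res} to $x_\chi(\tau)$ and integrate in $\tau$. This gives
\[
2\le1+\rho+\frac{\lambda(z_0)}\Lambda+\frac{1+\rho}\delta\,\Ob_T(z_0),
\]
which is \eqref{obs}.
\end{proof}

For the converse we take the Duhamel argument of Russell and Weiss \cite{RW} to order $N$, and run it in both directions of time.

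\begin{lemma}\label{duhamel}
Let $0<\theta<1$ and $T=2\theta Nh$. For all $\tau\in\R$ and $z\in D(A^N)$,
\[
\Big(\int_{-T/2}^{T/2}\|Ce^{itA}z\|^2dt\Big)^{1/2}
\le Q_\tau(z)^{1/2}+\sqrt{2C_T}\;e^{-N(1-\theta)^2/2}\,\|L_+^Nz\| .
\]
\end{lemma}

\begin{proof}
Both sides are continuous on $D(A^N)$, so we may assume $z\in D(A^{N+1})$. Then $f(t)=Ce^{it(A-\tau)}z$ is of class $C^N$, and
\[
(1\pm hD)^Nf(t)=Ce^{it(A-\tau)}L_\pm^Nz,\qquad W_f(0)=Q_\tau(z).
\]
Let $p_\pm$ be the Taylor polynomial of degree $N-1$ of $e^{\pm t/h}f(t)$ at $0$. Define $F(t)=e^{-|t|/h}p_\pm(t)$ for $\pm t\ge0$. The one-sided derivatives of $F$ of order less than $N$ agree with those of $f$ at $0$. Hence $F\in H^N(\R;Y)$ and $W_F(0)=Q_\tau(z)$. Moreover $(1\pm hD)^NF=0$ for $\pm t>0$. Integrating the identity of Lemma \ref{ident} over $(0,\infty)$, and then using Plancherel's theorem, we find
\begin{equation}\label{F}
Q_\tau(z)=\int_0^\infty\|(1-hD)^NF\|^2dt=\int_\R\|(1-hD)^NF\|^2dt\ge\int_\R\|F\|^2dt .
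\end{equation}

The difference $f-F$ has zero Cauchy data at $0$. So for $t>0$,
\[
(f-F)(\pm t)=\int_0^tk(s)\,Ce^{\pm i(t-s)(A-\tau)}L_\pm^Nz\,ds,
\qquad k(s)=\frac{s^{N-1}e^{-s/h}}{h^N(N-1)!}.
\]
For $r\le\theta N$ we have $e^{-r}\le e^{(1-\theta)N}e^{-r/\theta}$. Therefore
\[
\int_0^{T/2}k(s)\,ds=\int_0^{\theta N}\frac{r^{N-1}e^{-r}}{(N-1)!}\,dr
\le(\theta e^{1-\theta})^N\le e^{-N(1-\theta)^2/2}.
\]
Young's inequality and \eqref{adm}, applied on each half of the interval, give
\[
\|f-F\|_{L^2(-T/2,T/2)}^2\le2C_T\,e^{-N(1-\theta)^2}\|L_+^Nz\|^2 .
\]
Together with \eqref{F}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quant} (ii)]
Let $h=T/(2\theta N)$, and suppose that $\|z\|=1$, $\lambda(z)\le\Lambda$ and $\|L_+^Nz\|^2<2$. The integral in Lemma \ref{duhamel} equals $\Ob_T(e^{-iTA/2}z)$, which is at least $\delta$. By \eqref{Nlog},
\[
Q_\tau(z)^{1/2}\ge\sqrt\delta-2\sqrt{C_T}\,e^{-N(1-\theta)^2/2}
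\ge\frac{1+\theta}2\sqrt\delta\ge\sqrt{\theta\delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $T>T_1>T_0$.

\smallskip
\emph{(1) implies (2).} We use (1) with the time $T_1$ and put $r=(T_1/T)^2<1$. For every $\Lambda$, the corresponding $N$ and $h$ satisfy $\rho_N(T/h)\le(\ell_Nh/T)^2\le r$, by \eqref{scal}. If $\Lambda>2\lambda(z_0)/(1-r)$, then \eqref{obs} gives
\[
\Ob_T(z_0)\ge\frac{1-r}4\,c\,\psi(\Lambda/c)\|z_0\|^2 .
\]
Letting $\Lambda$ decrease to $2\lambda(z_0)/(1-r)$, we get (2) with the constant $c(1-r)/4$.

\smallskip
\emph{(2) implies (1).} We use (2) with the time $T_1$ and fix $\theta\in(T_1/T,1)$. Let $h=T_1/(2\theta N)$. By \eqref{ellN}, there is $N_0$, independent of $\Lambda$, such that $\ell_Nh\le T$ for $N\ge N_0$. We apply Theorem \ref{quant} (ii) in time $T_1$, with $\delta=c\,\psi(\Lambda/c)$ and with the least $N\ge N_0$ satisfying \eqref{Nlog}. This gives (1) with the constant $\theta c$, and the stated bound on $N$.

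\smallskip
From now on $\psi(\lambda)=(1+\lambda)^{-s}$. Jensen's inequality shows that (3) implies (2).

\smallskip
\emph{(2) implies (3).} We use a Littlewood--Paley decomposition whose kernels have compact support in time. By (2) there is $c_1>0$ such that
\begin{equation}\label{lin}
\Ob_{T_1}(z)\ge c_1\Lambda^{-s}\big\langle(1-|A|/\Lambda)z,z\big\rangle,
\qquad\Lambda\ge1,\ z\in D(A).
\end{equation}
Indeed, the right side is negative when $\lambda(z)>\Lambda$. Choose a real $\eta\in C_0^\infty(0,T-T_1)$ with $\int\eta=1$, and set
\[
m_0(\xi)=\int\eta(\sigma)e^{i\sigma\xi}d\sigma,\qquad
m(\xi)=\xi m_0(\xi)=\int i\eta'(\sigma)e^{i\sigma\xi}d\sigma .
\]
These are Schwartz functions with even modulus. For $r\ge1$ and $0<t<T_1$,
\[
Ce^{itA}m(A/r)z_0=\int i\eta'(\sigma)\,(\mathbf 1_{(0,T)}y)(t+\sigma/r)\,d\sigma ,
\]
and a similar formula holds for $m_0(A)z_0$. Since $\int_0^\infty|m(\xi)|^2d\xi/\xi<\infty$, Plancherel's theorem gives
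\[
\Ob_{T_1}(m_0(A)z_0)+\int_1^\infty\Ob_{T_1}(m(A/r)z_0)\,\frac{dr}r\le K_1\Ob_T(z_0).
\]
Let $R\ge1$. We bound the first term from below by \eqref{lin} with $\Lambda=R$, and the integrand by \eqref{lin} with $\Lambda=Rr$. We obtain
\[
c_1R^{-s}\big\langle(g_0-R^{-1}g_1)(|A|)z_0,z_0\big\rangle\le K_1\Ob_T(z_0),
\]
where, for $k=0,1$,
\[
g_k(\mu)=\mu^k|m_0(\mu)|^2+\mu^{-s}\int_0^\mu\xi^{s+k-1}|m(\xi)|^2d\xi .
\]
Both functions are continuous on $[0,\infty)$, and $g_0$ is positive there. Also $\mu^sg_k(\mu)$ has a finite positive limit at infinity. Hence $g_0-R^{-1}g_1\ge c_2(1+\mu)^{-s}$ with $c_2>0$ when $R$ is large, and (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{mintime}]
By \eqref{equiv}, inequality \eqref{resN} holds for some $K$ if and only if \eqref{res} holds with $\Lambda=\infty$ for some $\delta$. Theorem \ref{quant} (i) thus gives $T_{\rm ex}\le\ell_Nh_N$ for all $N$. With \eqref{ellN}, this yields $T_{\rm ex}\le\liminf2Nh_N$.

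If $T>T_{\rm ex}$ and $0<\theta<1$, then Theorem \ref{quant} gives $h_N\le T/(2\theta N)$ for all large $N$. Hence $\limsup2Nh_N\le T_{\rm ex}$. By \eqref{ellN} again, $\limsup\ell_Nh_N\le T_{\rm ex}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Fix $b\in(T,\ell_Nh)$. Let $X$ be the closed span of the functions $e^{2\pi ikx/b}$, $k\ge1$, in $L^2(\R/b\mathbb Z)$. Let $A=-i\partial_x$ and $Cz=z(0)$. The output of $z$ is $y(t)=z(t)$, so $C$ is admissible. There are trigonometric polynomials with an arbitrarily small fraction of their mass in $(0,T)$, and multiplication by an exponential moves them into $X$. So the system is not exactly observable in time $T$.

Suppose that $\SC(N,h,\delta,\infty)$ fails for every $\delta>0$. Then there are $\tau_n\in\R$ and unit vectors $z_n$ that satisfy the premise in \eqref{SC}, with $Q_{\tau_n}(z_n)\to0$. The functions $f_n(t)=e^{-i\tau_nt}z_n(t)$ have norm $1$ in $L^2(0,b)$, and
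\[
\sum_{k=1}^N\binom Nkh^{2k}\|f_n^{(k)}\|_{L^2(0,b)}^2<1 .
\]
By \eqref{equiv}, $|f_n^{(j)}(0)|=|f_n^{(j)}(b)|\to0$ for $j<N$. A subsequence converges weakly in $H^N(0,b)$, and strongly in $C^{N-1}([0,b])$, to an element of $H_0^N(0,b)$ of norm $1$ in $L^2$. It follows that $\rho_N(b/h)\le1$, which contradicts $b/h<\ell_N$.

\smallskip
(ii) Let $X$ have an orthonormal basis $\phi_{n,p,k}$, indexed by integers $n,p\ge1$ and $0\le k\le n$. Let $Y=\ell^2(\mathbb N^*\times\mathbb N^*)$, and set
\[
A\phi_{n,p,k}=\Big(\tau_{n,p}+\frac kp\Big)\phi_{n,p,k},\qquad
\tau_{n,p}=(64p)^{2n/s},\qquad
(Cz)_{n,p}=\frac1{\sqrt{n+1}}\sum_{k=0}^nz_{n,p,k}.
\]
Then $A\ge1$ has compact resolvent and $\|C\|\le1$.

We first prove an inequality of Tur\'an type. Let $P(\zeta)=\sum_{k=0}^na_k\zeta^k$. For $0<t<1/(n+1)$ consider the nodes $\zeta_j=\exp\big(\frac ip(t+\frac j{n+1})\big)$, $0\le j\le n$. They satisfy $|\zeta_j-\zeta_k|\ge|j-k|/(2p(n+1))$. On the unit circle, the $j$th Lagrange polynomial is therefore bounded by
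\[
\frac{(4p(n+1))^n}{j!\,(n-j)!}\le\frac{(8p(n+1))^n}{n!}\le(8ep)^n .
\]
Thus $\sum|a_k|^2\le\sup_{|\zeta|=1}|P|^2\le(n+1)(8ep)^{2n}\sum_j|P(\zeta_j)|^2$. We average in $t$ and use $(n+1)^3\le8^n$ to get
\[
\sum_{k=0}^n|a_k|^2\le\frac{(64p)^{2n}}{n+1}\int_0^1|P(e^{it/p})|^2dt .
\]
Applying this to each block, and then Jensen's inequality, we find
\[
\Ob_1(z)\ge\sum_{n,p,k}\tau_{n,p}^{-s}|z_{n,p,k}|^2\ge\langle(1+A)^{-s}z,z\rangle\ge(1+\lambda(z))^{-s}\|z\|^2 .
\]

Now fix $T>0$ and an integer $p\ge2T$. If $\ell_Nh\le T$, then $h\le T/N$ by \eqref{ellN}. Take
\[
z=\binom{2N}N^{-1/2}\sum_{k=0}^N(-1)^k\binom Nk\phi_{N,p,k},
\qquad\tau=\lambda(z)=\tau_{N,p}+\frac N{2p}.
\]
An $N$th difference annihilates the polynomials of degree less than $N$, so $Q_\tau(z)=0$. The numbers $\binom Nk^2/\binom{2N}N$ are the law of a hypergeometric variable $S$ with $N$ draws and mean $N/2$. In particular $\|z\|=1$. Hoeffding's inequality for sampling without replacement \cite[Theorems 1 and 4]{Ho} states that $\xi=(S-N/2)^2/N$ satisfies $\mathbb P(\xi\ge r)\le2e^{-2r}$. Hence
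\[
\|L_+^Nz\|^2=\mathbb E\Big(1+\frac{h^2N\xi}{p^2}\Big)^N\le\mathbb E\,e^{\xi/4}
\le1+\frac12\int_0^\infty e^{-7r/4}dr=\frac97<2 .
\]
So $\SC(N,h,\delta,\Lambda)$ can hold only if $\Lambda<\lambda(z)\le(64p)^{2N/s}+N$. This proves the claim.
\end{proof}

\section{Sufficient conditions for the spectral coercivity of order $N$}\label{sec4}

We now relate the test to the action of $C$ on wave packets. Given $w,\delta>0$ and $\Lambda\in(0,\infty]$, consider the condition
\begin{equation}\label{WP}
\|Cz\|^2\ge\delta\|z\|^2\quad\text{for all }|\tau|<\Lambda+w\text{ and all }z\in\operatorname{Ran}\mathbf 1_{(\tau-w,\tau+w)}(A).
\end{equation}
It goes back to \cite{RTTT}, and corresponds to the weak spectral coercivity of \cite{AT}. For fixed $w$ and small $\delta$, it gives a first order test with $\varepsilon$ of order $\delta$. The resulting time is of order $\delta^{-1}$ in \cite{AT}, and of order $\delta^{-1/2}$ if one uses \eqref{miller}. Tests of higher order reduce it to $\log(1/\delta)$.

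Let $h=1/w$ and $M=\sup_\tau\|CL_-^{-1}\|$. For $v\in D(A)$ we have
\[
CL_-^{-1}v=w\int_0^\infty e^{-wt}Ce^{it(A-\tau)}v\,dt .
\]
The Cauchy--Schwarz inequality and \eqref{adm} then give $M^2\le2wC_{1/w}$. If $C$ is bounded, we also have $M\le\|C\|$.

\begin{theorem}\label{packets}
Assume \eqref{WP}, and let $N$ be the least integer with $2^N\ge64\max(1,M^2/\delta)$. Then $\SC(N,1/w,\delta/w,\Lambda)$ holds. Moreover,
\[
\Ob_T(z_0)\ge\frac\delta{4w}\|z_0\|^2
\qquad\text{if }\ T\ge\frac{10N}w\ \text{ and }\ \lambda(z_0)\le\frac\Lambda2 .
\]
\end{theorem}

\begin{proof}
Suppose that $\|z\|=1$, $\lambda(z)\le\Lambda$ and $\|L_+^Nz\|^2<2$. By \eqref{binom},
\[
|\tau|\le\lambda(z)+\|(A-\tau)z\|<\Lambda+w .
\]
As in \cite{RTTT,AT}, we split $z=z^0+\tilde z$ with $z^0=\mathbf 1_{(\tau-w,\tau+w)}(A)z$. On the spectral support of $\tilde z$ we have $L_+L_-\ge2$. Therefore
\[
\|\tilde z\|^2\le2^{1-N}\le\frac1{32},\qquad
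\|C\tilde z\|\le M\|L_-\tilde z\|\le2^{1-N/2}M\le\frac{\sqrt\delta}4 .
\]
Applying \eqref{WP} to $z^0$, we get $\|Cz\|\ge\big(\sqrt{31/32}-\frac14\big)\sqrt\delta\ge\sqrt{\delta/2}$. Since $I=\big(\frac12(L_++L_-)\big)^{N-1}$, the vector $Cz$ is a convex combination of the vectors $CL_+^jL_-^{N-1-j}z$. Hence $Q_\tau(z)\ge2h\|Cz\|^2\ge\delta/w$.

Finally, $N\ge6$, so Proposition \ref{cutoff} gives $\rho_N(10N)\le1/5$. The last assertion follows from \eqref{obs}.
\end{proof}

The logarithm cannot be removed. For bounded $C$, the angle argument of Landau and Pollak \cite{LP} even gives the exact threshold. Let $\alpha(wT)$ be the supremum of $\int_{-w}^w|\widehat\chi|^2$ over the unit vectors $\chi\in L^2(0,T)$. It depends only on $wT$, and $\log(1-\alpha(r))\sim-r$ as $r\to\infty$ by \cite{Fu}. So the threshold below is asymptotic to $T=w^{-1}\log(1/\delta)$ as $\delta\to0$.

\begin{proposition}
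Suppose that $C\in\mathcal L(X,Y)$, that $\|C\|\le1$, and that \eqref{WP} holds with $\Lambda=\infty$. If $\delta>1-\alpha(wT)$, the system is exactly observable in time $T$. This can fail when $\delta=1-\alpha(wT)$.
\end{proposition}

\begin{proof}
Choose a bounded unit vector $\chi\in L^2(0,T)$ with $\beta:=\int_{-w}^w|\widehat\chi|^2>1-\delta$. Let $\|z_0\|=1$, and split $x=x_\chi(\tau)$, defined in \eqref{xg}, as $x^0+\tilde x$ in the same way as above. Then $\int\|x^0\|^2d\tau=\beta$ and $\int\|\tilde x\|^2d\tau=1-\beta$.

If $x^0\ne0$, the vector $v=C^*Cx^0/\|Cx^0\|$ satisfies $\|v\|\le1$ and $\langle x^0,v\rangle\ge\sqrt\delta\|x^0\|$. Its component orthogonal to $x^0$ thus has norm at most $\sqrt{1-\delta}$. As $\|Cx\|\ge|\langle x,v\rangle|$, we get
\[
\|Cx\|\ge\sqrt\delta\,\|x^0\|-\sqrt{1-\delta}\,\|\tilde x\|,
\]
and this is also true when $x^0=0$. Taking $L^2$ norms in $\tau$ gives
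\[
\|\chi y\|_{L^2}\ge\sqrt{\delta\beta}-\sqrt{(1-\delta)(1-\beta)}>0 .
\]

For the last claim take $X=Y=L^2(\R)$, $A=-i\partial_x$ and $C=\mathbf 1_{\R\setminus(0,T)}$. Then \eqref{WP} holds with $\delta=1-\alpha(wT)$. A unit vector supported in $(T-\epsilon,T)$ has $\Ob_T\le\epsilon$.
\end{proof}

\section{Application to observability of the Schr\"odinger and wave equations}\label{sec5}

Let $\Omega$ be a compact connected $W^{2,\infty}$ manifold with nonempty boundary and a Lipschitz metric. Let $\Delta$ be its Dirichlet Laplacian, and let $\omega\subset\Omega$ be a set of positive measure. The spectral inequality of Burq and Moyano \cite[Theorem 1]{BM} provides $\kappa\ge1$ such that
\begin{equation}\label{spec}
\|v\|_{L^2(\omega)}^2\ge e^{-\kappa\mu}\|v\|_{L^2(\Omega)}^2,
\qquad\mu\ge1,\quad v\in\operatorname{Ran}\mathbf 1_{[0,\mu^2]}(-\Delta).
\end{equation}
This stationary estimate alone gives weak observability in a fixed time.

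\begin{theorem}\label{appl}
There are $K,T_1>0$ with the following properties.
\begin{itemize}
\item[(i)] For every $T>0$ and every nonzero $z_0\in D(\Delta)$,
\[
\int_0^T\!\!\int_\omega|e^{-it\Delta}z_0|^2\ge
\exp\Big(-K\Big(1+\frac1T+\frac{\|\nabla z_0\|_{L^2}}{\|z_0\|_{L^2}}\Big)\Big)\|z_0\|_{L^2}^2 .
\]
\item[(ii)] Let $u$ solve $\partial_t^2u=\Delta u$ with nonzero data $(u_0,u_1)\in D(\Delta)\times H_0^1$. Put $E_0=\|\nabla u_0\|_{L^2}^2+\|u_1\|_{L^2}^2$ and $E_1=\|\Delta u_0\|_{L^2}^2+\|\nabla u_1\|_{L^2}^2$. Then
\[
\int_0^{T_1}\!\!\int_\omega\big(|u|^2+|\partial_tu|^2\big)\ge
\exp\Big(-K\big(1+\sqrt{E_1/E_0}\,\big)\Big)E_0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $X=L^2(\Omega)$, $A=-\Delta$ and $Cz=z|_\omega$. For $\mu\ge1$, \eqref{spec} gives \eqref{WP} with $\Lambda=w=\mu^2/3$ and $\delta=e^{-\kappa\mu}$. In Theorem \ref{packets} we have $M\le1$, so $N\le9\kappa\mu$ and $10N/w\le270\kappa/\mu$. It remains to choose $\mu=1+\sqrt{6\lambda(z_0)}+270\kappa/T$.

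(ii) Take $X=H_0^1\times L^2$ with the energy norm, $iA(u,v)=(v,\Delta u)$ and $C(u,v)=(u|_\omega,v|_\omega)$. If $(u,v)$ has spectral support in $[-\mu,\mu]$, then \eqref{spec} applies to both $u$ and $v$. So \eqref{WP} holds with $\Lambda=w=\mu/3$ and $\delta=\mu^{-2}e^{-\kappa\mu}$. Since $C$ is bounded, $N\le K_1\mu$ with $K_1$ independent of $\mu\ge1$. Thus $10N/w\le T_1:=30K_1$. We choose $\mu=1+6\lambda(z_0)$ with $z_0=(u_0,u_1)$, and note that $\lambda(z_0)\le\sqrt{E_1/E_0}$.
\end{proof}

\begin{remark}
For open sets in a smooth geometry, estimates of this type are known from Carleman methods \cite{Ro,Ph,LL}, and \cite{LL} gives the optimal time for waves. We do not claim that $T_1$ is optimal. Theorem \ref{appl} is included because it is out of reach of first order tests. For instance, let $\Omega$ be a disk and $\omega$ a smaller concentric disk. Cutting off the whispering gallery modes near $\omega$ gives unit vectors $z_n$ with $Cz_n=0$ and $\|(A-\lambda(z_n))z_n\|\to0$, where $A=-\Delta$. So the function $\varepsilon$ in \eqref{ATc} must tend to zero, and the time it provides is unbounded.
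\end{remark}

\appendix
\section{The cut-off function}

\begin{proposition}\label{cutoff}
For $\ell>2N$,
\[
\frac{\rho_N(\ell)}{1+\rho_N(\ell)}\le\frac{60N}{(\ell-2N)^2}.
\]
Moreover, \eqref{ellN} holds.
\end{proposition}

\begin{proof}
Write $\ell=2N+2b$. Let $E$ be the space of functions $p(t)e^{-t}$ on $(0,\infty)$, where $p$ is a polynomial of degree less than $N$. We first show that
\begin{equation}\label{tail}
\|g\|_{L^2(2N+b,\infty)}\le\epsilon\,\|g\|_{L^2(0,\infty)},\qquad g\in E,\qquad
\epsilon=e^{1/8-b/(2\sqrt N)} .
\end{equation}
This is a restricted range inequality in the sense of Mhaskar and Saff \cite{MS}, and we give a direct proof. The Laplace transform of $g$ has the form
\[
\frac{q(\zeta)}{(1+\zeta)^N}=\Big(\frac{1-\zeta}{1+\zeta}\Big)^N\frac{q(\zeta)}{(1-\zeta)^N},\qquad\deg q<N .
\]
Let $0<\sigma\le1/2$. The first factor has modulus $1$ on the imaginary axis. On the line $\operatorname{Re}\zeta=-\sigma$, its modulus is at most $\big(\frac{1+\sigma}{1-\sigma}\big)^N\le e^{N(2\sigma+\sigma^3)}$. The second factor belongs to the Hardy space of the left half-plane, so its $L^2$ norm on that line is at most its norm on the imaginary axis. By Plancherel's theorem,
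\[
\|e^{\sigma t}g\|_{L^2(0,\infty)}\le e^{N(2\sigma+\sigma^3)}\|g\|_{L^2(0,\infty)} .
\]
The choice $\sigma=1/(2\sqrt N)$ gives \eqref{tail}.

Let $v(t)=\sqrt{2/b}\,\sin(\pi(\ell-t)/b)$ on $(\ell-b,\ell)$, and $v=0$ elsewhere. Let $\Pi$ be the orthogonal projection of $L^2(0,\ell)$ onto the restrictions of the elements of $E$. For nonzero $g\in E$,
\[
\frac{\|g\|_{L^2(2N+b,\ell)}^2}{\|g\|_{L^2(0,\ell)}^2}
\le\frac{\|g\|_{L^2(2N+b,\infty)}^2}{\|g\|_{L^2(0,\infty)}^2}\le\epsilon^2 ,
\]
and hence $\|\Pi v\|\le\epsilon$. Extend $u=v-\Pi v$ by zero outside $(0,\ell)$, and define
\[
\chi(t)=\big((1-D)^{-N}u\big)(t)=\int_t^\infty\frac{(r-t)^{N-1}e^{t-r}}{(N-1)!}\,u(r)\,dr .
\]
This function belongs to $H^N(\R)$ and vanishes for $t\ge\ell$. It also vanishes for $t\le0$, because $u$ is orthogonal to $E$. So $\chi\in H_0^N(0,\ell)$, and
\[
(1+\rho_N(\ell))\|\chi\|^2\le\|(1-D)^N\chi\|^2=\|u\|^2\le1 .
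\]
On the other hand, $(1-D)^{-N}$ is a contraction of $L^2(\R)$, and $(1+\xi^2)^{-N}\ge1-N\xi^2$. Therefore
\[
\|\chi\|^2\ge\|(1-D)^{-N}v\|^2-2\epsilon\ge1-\frac{\pi^2N}{b^2}-2\epsilon\ge1-\frac{15N}{b^2}.
\]
In the last step we used $2e^{1/8}x^2e^{-x/2}\le32e^{-15/8}<5$ for $x>0$. The last two displays prove the first assertion.

If $\ell_N>2N$, the choice $\ell=\ell_N$ gives $(\ell_N-2N)^2\le120N$. This is the upper bound in \eqref{ellN}. For the lower bound, take $h=1$ and a minimizer $\chi$ for $\rho_N(\ell_N)$. Each of the $N$ functions in the definition of $W_\chi$ has $L^2$ norm at least $1$, and $W_\chi\le2$ as in \eqref{Wchi}. Hence $2N\le\int W_\chi\le2\ell_N$.
\end{proof}

\end{document}
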